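\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fo}{\mathfrak o}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Universal and potentially universal forms of higher degree]{On universal and potentially universal forms of higher degree over number fields}
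\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonsingular form of degree $d$ in $n$ variables over the ring of integers of a number field $k$. If $d\geq 3$ and $n\geq d(d+1)/2$, then $k$ has an extension $k_0$, of degree bounded in terms of $d$, such that over every number field containing $k_0$ the form $F$ represents all integers if and only if it does so locally.

If $n\geq d$, then $F$ represents all integers of $k$ over the ring of integers of one finite extension if and only if $F$ is primitive. The same holds for forms with normal crossings, and for these the bound $n\geq d$ is optimal.

If $n>d$ and $F$ is primitive, then each integer of $k$ is represented by $F$ over the ring of integers of an extension whose degree is bounded in terms of $d$ alone.
\end{abstract}

\maketitle

\section{Introduction}

The study of indefinite forms which represent all integers goes back to the work of Dickson \cite{Di} and Ross \cite{Ro} on ternary quadratic forms. For indefinite quadratic forms of rank at least four over a number field, strong approximation makes this a local property. Xu and Zhang \cite{XZ} proved that a number field has a counterexample of rank two exactly when its class number exceeds one, and one of rank three exactly when its class number is even. The quadratic theory was carried further by Beli \cite{Be} and by He, Hu and Xu \cite{HHX}.

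Much less is known in higher degree. Totally positive forms were considered by Kala and Prakash \cite{KP}. For indefinite forms there is no longer a large group of automorphisms, and the general tool is the circle method. To describe its range, let $F$ be a form of degree $d$ in $n$ variables over the ring of integers $\fo_k$ of a number field $k$, and put
$$\rank(F)=n-\dim\{x\in \bar k^n:\ \nabla F(x)=0\}.$$
This is the usual rank if $d=2$, and it equals $n$ if and only if $F$ is nonsingular. The theorems of Birch \cite{Bi} and Skinner \cite{Sk} (see also \cite{FM}) give a local-global principle for $F(x)=\alpha$ over totally imaginary fields when $\rank(F)>(d-1)2^d$. For the equation $F(x)=0$ over $\QQ$, Diao and Wurzinger \cite{DW} recently lowered the bound to $2^{d+1}-3$. These bounds are exponential in $d$. We show that for universality a quadratic bound suffices, after an extension of bounded degree.

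\begin{defi}
Let $K/k$ be a finite extension. We call $F$ \emph{universal} over $\fo_K$ if $F(\fo_K^n)=\fo_K$. We call it \emph{locally universal} over $\fo_K$ if $F(\fo_{K_w}^n)=\fo_{K_w}$ for all finite primes $w$ of $K$ and $F(K_w^n)=K_w$ for all archimedean ones.
\end{defi}

\begin{thm}\label{m-1}
Let $F$ be a form of degree $d\geq 3$ over $\fo_k$ with $\rank(F)\geq d(d+1)/2$. There is an extension $k_0/k$ with
$$[k_0:k]\leq 2d^6\cdot d!\cdot\prod_{j=1}^d j!$$
such that, for every finite extension $K/k_0$, the following are equivalent.

(1) $F$ is universal over $\fo_K$.

(2) $F$ is locally universal over $\fo_K$.

(3) For each finite prime $v$ of $k$, the reduction of $F$ modulo $v$ is nonzero and has an irreducible factor of multiplicity one.
\end{thm}

\begin{rem}
For $d=3,4,5$ the theorem needs rank $6,10,15$, against $17,49,129$ in \cite{Bi,Sk}. The price is the field $k_0$, which depends on $F$, and nothing is claimed over $k$ itself. The substance of the theorem is that (3) implies (1). We do not know whether the bound $d(d+1)/2$ can be lowered.
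\end{rem}

Far fewer variables are needed if only the integers of $k$ have to be represented. The next notions were introduced for quadratic forms in \cite{XZ}.

\begin{defi}
An element of $\fo_k$ is \emph{potentially represented} by $F$ if it lies in $F(\fo_K^n)$ for some finite extension $K/k$. The form $F$ is \emph{potentially universal} if $\fo_k\subseteq F(\fo_K^n)$ for a single finite extension $K/k$. It is \emph{primitive} if its coefficients generate $\fo_k$.
\end{defi}

A primitive form potentially represents every element of $\fo_k$. This is due to Skolem \cite{Sko} and Dade \cite{Da}, and was later absorbed into the local-global principle of Cantor--Roquette \cite{CR} and Rumely \cite{Ru}. In these results the field $K$ varies with the element. Xu and Zhang \cite[Theorem 1.4]{XZ} proved that one field suffices for quadratic forms of rank at least two. This turns out to be the case $d=2$ of a phenomenon governed by the inequality $n\geq d$.

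\begin{thm}\label{m-2}
Let $F$ be a form of degree $d\geq2$ in $n$ variables over $\fo_k$.

(1) Suppose that $\rank(F)\geq d$, or that $n\geq d$ and $F$ defines a reduced divisor with normal crossings in $\PP^{n-1}$. Then $F$ is potentially universal if and only if $F$ potentially represents $1$, and this holds if and only if $F$ is primitive.

(2) Suppose that $F=\ell_1\cdots\ell_d$ is a product of linear forms over $\bar k$. Then $F$ is potentially universal if and only if $F$ is primitive and some $\ell_i$ is not in the span of the $\ell_j$ with $j\neq i$.
\end{thm}

Part (2) settles all binary forms. It also shows that the bound $n\geq d$ for normal crossings forms is optimal for every $n\geq 2$ (see Example \ref{sharp}). With one more variable, the theorem of Skolem and Dade becomes uniform in a different sense.

\begin{thm}\label{m-3}
For each $d\geq2$ there is a constant $D(d)$ with the following property. Let $k$ be any number field, let $F$ be a primitive form of degree $d$ over $\fo_k$ with $\rank(F)>d$, and let $\alpha\in\fo_k$. Then $\alpha\in F(\fo_K^n)$ for some extension $K/k$ with $[K:k]\leq D(d)$.
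\end{thm}

No such bound exists when $\rank(F)=d=2$ (see Example \ref{class}).

The proofs of Theorems \ref{m-1} and \ref{m-2}\,(1) rest on lines along which $F$ is linear. For cubic forms this device is classical, see \cite{Mo}. Our construction of such lines in Proposition \ref{identity} is modelled on Starr's treatment of linear spaces in smooth hypersurfaces \cite{St}, where the same binomial coefficient appears. Lemma \ref{nc} is the usual freeness argument for $\mathbb A^1$-curves, as in \cite{KM,CZ}. The dimension estimate in Lemma \ref{codim} adapts Birch's diagonal argument, and Lemma \ref{sieve} is a known property of affine space (compare \cite{CX}). Lemma \ref{curves} is a form of the $\mathbb A^1$-connectedness theorem of Chen and Zhu \cite[Corollary 1.10]{CZ}. We give proofs of all of these in the form needed.

Throughout, forms are nonzero and of degree $d\geq 2$. We fix $\bar k\subset\CC$ and write $\bar\ZZ$ for the ring of all algebraic integers. The residue field at a finite prime $v$ is $\FF_v$. A property holds for \emph{general} points if it holds on a dense Zariski open set. Two elementary facts are used repeatedly. First, if $\ell$ is a prime and $\zeta_\ell$ is a primitive $\ell$-th root of unity, every residue field of a number field containing $\zeta_\ell$ has at least $\ell$ elements. Second, by B\'ezout's inequality, a system of equations of degrees $d_1,\dots,d_m\geq 1$ over $k$ which is solvable over $\CC$ has a solution in an extension of degree at most $d_1\cdots d_m$.

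The local lemmas are collected in \S\ref{local} and the geometric ones in \S\ref{linear}. Theorems \ref{m-1}, \ref{m-2} and \ref{m-3} are proved in \S\ref{global}, \S\ref{potential} and \S\ref{bounded} respectively.

\section{Local conditions for universality}\label{local}

We begin with the reason for condition (3) of Theorem \ref{m-1}.

\begin{lem}\label{ramified}
Suppose that the reduction of $F$ modulo $v$ is zero or has no irreducible factor of multiplicity one. If a prime $w$ of $K$ is ramified over $v$, then $F(\fo_{K_w}^n)$ contains no element of valuation one.
\end{lem}

\begin{proof}
Let $\pi_v$ be a prime element of $\fo_{k_v}$. One can write $F=c\prod_i G_i^{m_i}+\pi_vH$ over $\fo_{k_v}$, where $m_i\geq2$ and $c$ is a unit or zero. At a point of $\fo_{K_w}^n$ the first term is a unit or has valuation at least two. The second term has valuation at least two.
\end{proof}

In the other direction, a simple factor yields a binary form which takes all values in a large residue field.

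\begin{lem}\label{simple}
Let $F$ be a form of degree $d$ over $\FF_q$ with an irreducible factor of multiplicity one, and let $q>2d^2$. There are $R_1,R_2\in\FF_q^n$ such that the polynomial $F(R_1+yR_2)$ has a simple root in $\bar\FF_q$.
\end{lem}

\begin{proof}
Write $F=GH$ with $G$ irreducible and $G\nmid H$. Regard $R_1,R_2$ as vectors of variables, and put $G^*=G(R_1+yR_2)$ and $H^*=H(R_1+yR_2)$. The automorphism $R_1\mapsto R_1-yR_2$ of $\FF_q[R_1,R_2,y]$ takes $G^*$, $H^*$ and $\partial_yG^*$ to $G(R_1)$, $H(R_1)$ and $\nabla G(R_1)\cdot R_2$. Since $\FF_q$ is perfect, $\nabla G\neq0$. Hence $G^*$ is irreducible and does not divide $H^*\partial_yG^*$. Its leading coefficient in $y$ is $G(R_2)$. Therefore
$$G(R_2)\cdot \mathrm{Res}_y(G^*,\,H^*\partial_yG^*)$$
is a nonzero polynomial of degree at most $2d^2<q$, and it is nonzero at some point of $\FF_q^{2n}$. At that point $G^*$ has positive degree in $y$, and each of its roots is a simple root of $G^*H^*$.
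\end{proof}

\begin{lem}\label{weil}
Let $f$ be a binary form of degree $d$ over $\FF_q$ with $q\geq d^6$. Suppose that $f(1,y)$ has a simple root in $\FF_q$. For every $t\in\FF_q$ there is $\lambda\in\FF_q^\times$ such that $f(\lambda^d,y)-t$ has a simple root in $\FF_q$.
\end{lem}

\begin{proof}
For $t=0$ take $\lambda=1$. Let $t\neq0$ and $g(z)=f(1,z)$. Since $f(\lambda^d,\lambda^dz)=\lambda^{d^2}g(z)$, it suffices to find $z\in\FF_q$ with $g(z)\in t(\FF_q^\times)^{d^2}$ and $g'(z)\neq0$.

As $g$ has a simple root, it is not a constant times a proper power. Weil's bound \cite[Theorem 5.41]{LN} gives $|\sum_z\chi(g(z))|\leq(d-1)\sqrt q$ for each nontrivial multiplicative character $\chi$. Summing over the characters of order dividing $d^2$, one finds that the number of $z$ with $g(z)\in t(\FF_q^\times)^{d^2}$ is at least
$$\frac{q-d-(d^2-1)(d-1)\sqrt q}{d^2}\geq\frac{d^3(d^2+d-1)-d}{d^2}>d-1 .$$
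The nonzero polynomial $g'$ has at most $d-1$ roots, so a suitable $z$ exists.
\end{proof}

\section{Linear identities}\label{linear}

In this section $V=\bar k^n$.

\subsection{Forms of large rank}
The following proposition will be used with $r=1$ and $r=2$. The required rank is then $d$ and $d(d+1)/2$ respectively.

\begin{prop}\label{identity}
Let $r\geq1$ and suppose that $\rank(F)\geq M=\binom{d+r-1}{r}$. For general $(R_1,\dots,R_r)\in V^r$ there is $P\in V$ such that
\begin{equation}\label{eq-id}
F(u_1R_1+\dots+u_rR_r+sP)=F(u_1R_1+\dots+u_rR_r)+s\,u_1^{d-1}
\end{equation}
identically in $u_1,\dots,u_r,s$.
\end{prop}

\begin{proof}
Let $A$ be the space of forms of degree $d-1$ in $u_1,\dots,u_r,s$, so that $\dim A=M$. For $R=(R_1,\dots,R_r)$ put $R(u)=\sum u_iR_i$, and define $\Psi_R:V\to A$ by
$$F(R(u)+sP)=F(R(u))+s\,\Psi_R(P).$$
If $\Psi_R(P)=cu_1^{d-1}$ with $c\neq0$, then $P/c$ satisfies \eqref{eq-id}. The set of $R$ for which \eqref{eq-id} is solvable is constructible. Suppose that it is not dense. Then there is a dense open set $\Omega\subseteq V^r$ such that, for $R\in\Omega$, the image of $\Psi_R$ contains no nonzero multiple of $u_1^{d-1}$.

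For $R\in\Omega$ the set $\Psi_R^{-1}(0)=\Psi_R^{-1}(\bar k\,u_1^{d-1})$ is defined by $M-1$ homogeneous equations of positive degree. Its dimension is at least $n-M+1>n-\rank(F)$, so it contains a point where $\nabla F\neq 0$. Hence some irreducible component $B$ of
$$\{(R,P)\in\Omega\times V:\ \Psi_R(P)=0,\ \nabla F(P)\neq0\}$$
dominates $V^r$. By generic smoothness, $B$ has a smooth point $(R,P)$ whose tangent space maps onto $V^r$. The image of the differential of $\Psi_R$ at $P$ is
$$W=\{\nabla F(R(u)+sP)\cdot v:\ v\in V\}\subseteq A.$$
We claim that $W=A$.

For a polynomial $w$, define $\delta w$ by $w=w|_{s=0}+s\,\delta w$. Let $w=\nabla F(R(u)+sP)\cdot v\in W$ and $1\leq i\leq r$. There is a tangent vector $(R',P')$ to $B$ with $R_i'=v$ and $R_j'=0$ for $j\neq i$. The polynomial $F(R(u)+sP)$ does not involve $s$ at any point of $B$, so neither does its derivative along this vector. That derivative is $u_iw+sw'$, where $w'=\nabla F(R(u)+sP)\cdot P'\in W$. It follows that $u_i\,\delta w=-w'\in W$. Thus $W$ is stable under the operators $u_i\delta$.

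Since $\nabla F(P)\neq0$, some $w\in W$ contains the monomial $s^{d-1}$ with coefficient $1$. If $u^\beta$ is a monomial of degree $m\leq d-1$, then $W$ contains
$$u^\beta\delta^mw=u^\beta s^{d-1-m}+(\text{terms of lower degree in }s).$$
These elements form a basis of $A$, and the claim follows.

So $\Psi_R$ is smooth at $P$, and its image contains a Zariski neighbourhood of $\Psi_R(P)=0$. Such a neighbourhood contains a nonzero multiple of $u_1^{d-1}$. This contradicts $R\in\Omega$.
\end{proof}

We also need to know that lines on which $F$ has no simple root are rare.

\begin{lem}\label{codim}
Let $d\geq3$ and $\rank(F)>d$. There are polynomials $g,h\in\fo_k[R_1,R_2]$ whose common zero locus in $V^2$ has codimension at least two, with the following property. If $v$ is a finite prime of $k$, if $R_1,R_2\in\bar\FF_v^n$, and if $F(R_1+yR_2)$ has no simple root in $\bar\FF_v$, then $g$ and $h$ vanish at $(R_1,R_2)$.
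\end{lem}

\begin{proof}
Let $\Phi:V^2\to\bar k^{d+1}$ send $(R_1,R_2)$ to the coefficients of $F(R_1+yR_2)$. Write $\nabla F(R_1+yR_2)=\sum_{i=0}^{d-1}\Gamma_iy^i$ and $\Gamma_{-1}=\Gamma_d=0$. The coefficient of $y^j$ in $F(R_1+yR_2)$ has gradient $(\Gamma_j,\Gamma_{j-1})$. Hence $\Phi$ is smooth outside the locus $\Sigma$ where $\Gamma_0,\dots,\Gamma_{d-1}$ are linearly dependent.

For $\lambda\in\bar k^d\setminus\{0\}$, let $\Sigma_\lambda\subseteq V^2$ be the cone $\sum\lambda_i\Gamma_i=0$. On the $n$-dimensional subspace $R_2=\tau R_1$ one has
$$\sum_i\lambda_i\Gamma_i=\Big(\sum_i\lambda_i\tbinom{d-1}{i}\tau^i\Big)\nabla F(R_1),$$
and the scalar factor is nonzero for suitable $\tau$. So $\Sigma_\lambda$ meets this subspace in dimension $n-\rank(F)$, and $\dim\Sigma_\lambda\leq 2n-\rank(F)$. Letting $\lambda$ vary in $\PP^{d-1}$ gives
$$\dim\Sigma\leq2n-\rank(F)+d-1\leq2n-2.$$
Therefore $\Phi$ pulls back sets of codimension at least two to sets of codimension at least two.

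Over an algebraically closed field, a polynomial of degree at most $d$ without simple roots can be written as $A^2B^3$, where $\deg A\leq a$, $\deg B\leq b$ and $2a+3b\leq d$. For fixed $(a,b)$ these polynomials form a set of dimension at most $a+b+1\leq\lfloor d/2\rfloor+1\leq d-1$ in $\bar k^{d+1}$. So there are coprime polynomials $g_0,h_0$ with coefficients in $\ZZ$ which vanish on all these sets. The relations $g_0(A^2B^3)=h_0(A^2B^3)=0$ are identities over $\ZZ$ in the coefficients of $A$ and $B$, so they hold in every characteristic. Take $g=g_0\circ\Phi$ and $h=h_0\circ\Phi$.
\end{proof}

\subsection{Forms with normal crossings}
A form with normal crossings may have rank two, so it needs a separate argument.

\begin{lem}\label{nc}
Suppose that $n\geq d$ and that $F$ defines a reduced normal crossings divisor $X\subset\PP^{n-1}$. For general $R\in V$ there is $P\in V$ with $F(R+sP)=F(R)+s$.
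\end{lem}

\begin{proof}
If $(R,P)$ has this property, then so does $(\lambda R,\lambda^{1-d}P)$ for $\lambda\neq0$. It therefore suffices to treat general points $R$ of $U=\{F=1\}$. The vectors $P$ for which $F(R+sP)$ has degree at most one in $s$ form a cone of dimension at least $n-d+1$. So it is enough to show that the general fibres of
$$Z=\{(R,P)\in U\times(V\setminus\{0\}):\ F(R+sP)=1\text{ identically in }s\}$$
over $U$ have dimension at most $n-d$.

Let $B$ be the smooth locus of a component of $Z$ which dominates a component of $U$. Choose $b=(R,P)\in B$ at which $B\to U$ has surjective differential. On $B$ one has $F(uR+sP)=u^d$, so $R$ and $P$ are independent, and
$$\phi:\PP^1\times B\to\PP^{n-1},\qquad([u:s],R,P)\mapsto[uR+sP]$$
is a morphism with $\phi^{-1}(X)=\{u=0\}\times B$ as a set. Logarithmic forms along $X$ pull back to logarithmic forms along $\{u=0\}\times B$. Dually, one obtains a linear map
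$$T_bB\to H^0(\PP^1,E),\qquad E=\phi^*T_{\PP^{n-1}}(-\log X)|_{\PP^1\times\{b\}} .$$
The vector bundle $E$ has rank $n-1$ and degree $n-d$.

This map is injective. Indeed, if $(R',P')$ is in the kernel, then $R'+sP'$ is proportional to $R+sP$ for all $s$. As $R$ and $P$ are independent, $(R',P')=c(R,P)$ for a constant $c$. Then $c=0$, because $R'$ is tangent to $U$.

The image of the map generates the fibre of $E$ at $s=0$, since $U\to\PP^{n-1}$ is \'etale. Hence $E$ is a sum of line bundles of nonnegative degree, and $h^0(E)=(n-1)+(n-d)$. Thus $\dim B\leq\dim U+n-d$, as required.
\end{proof}

\section{Universal forms over number fields}\label{global}

The next lemma allows us to impose conditions at all primes at once.

\begin{lem}\label{sieve}
Let $K$ be a number field, and let $g,h\in\fo_K[x_1,\dots,x_N]$ have common zero locus of codimension at least two. For each finite prime $w$, let $G_w\subseteq\FF_w^N$ be a nonempty set containing every point where $g$ or $h$ is nonzero. Then the points of $\fo_K^N$ whose reduction lies in $G_w$ for all $w$ are Zariski dense.
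\end{lem}

\begin{proof}
One may assume $g\neq0$. Let $\Omega$ be a nonempty open set on which $g$ does not vanish, and choose $A\in\Omega\cap\fo_K^N$. The lines joining $A$ to points of $\{g=h=0\}$ lie in a proper subvariety. By the Chinese Remainder Theorem, there is $A'\in\fo_K^N$ outside this subvariety which reduces into $G_w$ for all $w\mid g(A)$.

Put $x(\tau)=A+\tau(A'-A)$. The polynomials $g(x(\tau))$ and $h(x(\tau))$ have no common root, so the ideal which they generate in $\fo_K[\tau]$ contains a nonzero $\Delta\in\fo_K$. Choose $\tau\in\fo_K$ congruent to $1$ at the primes dividing $g(A)$, and to $0$ at the other primes dividing $\Delta$. Then $x(\tau)$ reduces into $G_w$ for every $w$. There are infinitely many such $\tau$, and all but finitely many of them give $x(\tau)\in\Omega$.
\end{proof}

The arithmetic core of Theorem \ref{m-1} is the universality of certain ternary forms.

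\begin{prop}\label{ternary}
Let $K$ be a number field all of whose residue fields have at least $d^6$ elements. Let $f$ be a binary form of degree $d$ over $\fo_K$ with $a=f(0,1)\neq0$. Suppose that $f(1,y)$ has a simple root in $\FF_w$ for every finite prime $w$. Then, for every nonzero $c\in\fo_K$, the ternary form
$$f(u_1,u_2)+c\,s\,u_1^{d-1}$$
is universal over $\fo_K$.
\end{prop}

\begin{proof}
Replacing $c$ by a multiple, we may assume that $da\mid c$. Let $t\in\fo_K$ be nonzero. For each $w\mid c$, Lemma \ref{weil} gives $\lambda_w\in\FF_w^\times$ such that $f(\lambda_w^d,y)-t$ has a simple root in $\FF_w$. Choose $\lambda\in\fo_K$ which reduces to $\lambda_w$ for $w\mid c$, and to $1$ at the other primes dividing $t$. Put
$$u_1=\lambda^d-a^{d-1}c^dt .$$
Then $u_1$ is prime to $ct$. In particular $u_1\neq0$, since $c$ is not a unit.

We claim that $f(u_1,y)-t$ has a simple root in $\FF_w$ for every $w\mid cu_1$. For $w\mid c$ this holds because $u_1$ reduces to $\lambda_w^d$. If $w\mid u_1$, then $w\nmid dact$, and $f(u_1,y)-t$ reduces to $ay^d-t$. As $\lambda^d\equiv a^{d-1}c^dt$ modulo $w$, the element $\lambda/(ac)$ is a root. It is simple because $w\nmid dat$.

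By Hensel's lemma and the Chinese Remainder Theorem, there is $u_2\in\fo_K$ with
$$f(u_1,u_2)\equiv t\pmod{c\,u_1^{d-1}} .$$
This determines $s\in\fo_K$ with $f(u_1,u_2)+csu_1^{d-1}=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m-1}]
A universal form is locally universal. At finite primes this follows from compactness, and at archimedean primes from homogeneity. Suppose that (3) fails at $v$. Take $k_0=k(\sqrt\pi)$, where $\pi\in\fo_k$ and $\ord_v(\pi)=1$. By Lemma \ref{ramified}, conditions (1) and (2) fail for every $K\supseteq k_0$.

Now suppose that (3) holds. We must find $k_0$ such that (1) holds for all $K\supseteq k_0$. Choose a prime $\ell$ with $d^6<\ell<2d^6$, and put $k_1=k(\zeta_\ell)$. Condition (3) remains true over $k_1$, since finite fields are perfect. For a finite prime $w$ of $k_1$, let $G_w$ be the set of $(R_1,R_2)\in\FF_w^{2n}$ such that $F(R_1+yR_2)$ has a simple root in $\bar\FF_w$. It is nonempty by Lemma \ref{simple}. Since $\rank(F)>d$, Lemma \ref{codim} shows that Lemma \ref{sieve} applies to these sets.

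We can therefore choose $R_1,R_2\in\fo_{k_1}^n$ reducing into $G_w$ for all $w$, such that $F(R_2)\neq0$ and the conclusion of Proposition \ref{identity} holds with $r=2$. Put
$$f(u_1,u_2)=F(u_1R_1+u_2R_2).$$
As a condition on $P$, the identity \eqref{eq-id} consists of $d-j+1$ equations of degree $j$ for each $1\leq j\leq d$. So it has a solution $P$ over an extension of $k_1$ of degree at most
$$\prod_{j=1}^d j^{\,d-j+1}=\prod_{j=1}^d j!\,.$$
Let $k_0$ be generated over $k_1$ by the coordinates of $P$ and the roots of $f(1,y)$. Its degree satisfies the stated bound. If $c$ is a positive integer such that $cP$ is integral, then
$$F(u_1R_1+u_2R_2+s\,cP)=f(u_1,u_2)+c\,s\,u_1^{d-1}.$$

Let $K\supseteq k_0$ and let $w$ be a finite prime of $K$. The polynomial $f(1,y)$ splits over $K$, so by Gauss's lemma its reduction splits over $\FF_w$. In particular its simple roots lie in $\FF_w$. By Proposition \ref{ternary}, the right-hand side above is universal over $\fo_K$. Hence so is $F$.
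\end{proof}

\begin{exam}
Universality in Theorem \ref{m-1} need not come from a one-variable identity. Let $p$ be a prime, let $d\geq3$ and $n\geq d(d+1)/2$, and put
$$F=x_1x_2(x_1^{d-2}+x_2^{d-2})+p\,(x_3^d+\dots+x_n^d).$$
This form is nonsingular. It satisfies (3), because its restriction to the first two variables has the simple factor $x_1$ in every characteristic. So $F$ is universal over all number fields containing some $k_0$.

However, $F(x(t))=t$ has no solution in $\bar\ZZ[t]^n$. Modulo a prime above $p$, such a solution would express $t$ as a product of $d$ linear forms in $x_1(t),x_2(t)$. Exactly one factor would be nonconstant. Two of the remaining factors are independent linear forms, so $x_1(t)$ and $x_2(t)$ would be constant, which is absurd.
\end{exam}

\section{Potentially universal forms}\label{potential}

We recall Rumely's local-global principle (\cite{Ru}, see also \cite{MB}).

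\begin{thm}[Rumely]\label{rumely}
Let $Y\subseteq\mathbb A^N$ be a geometrically irreducible closed subvariety defined over $k$. Suppose that for each finite prime $v$ of $k$ it has a point with coordinates in the valuation ring of $\bar k_v$. Then it has a point with coordinates in $\bar\ZZ$.
\end{thm}

We apply this theorem to a variety of lines, and not to the equation $F(x)=\alpha$.

\begin{prop}\label{criterion}
Let $F$ be primitive. Suppose that for general $R\in\bar k^n$ there is $P\in\bar k^n$ with $F(R+sP)=F(R)+s$. Then there is a positive integer $m$ such that, for every $t_0\in\fo_k$, there are $A',B'\in\bar\ZZ^n$ with
$$F(A'+sB')=t_0+ms$$
identically in $s$. In particular, $F$ is potentially universal.
\end{prop}

\begin{proof}
Let $Y$ be the variety of pairs $(A,B)$ such that $F(A+tB)=t$ identically in $t$. For $(R,P)$ as in the hypothesis, $(R-F(R)P,\,P)$ lies in $Y$. Hence $Y$ has an irreducible component $Y_0$ for which
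\begin{equation}\label{eq-ev}
Y_0\times\mathbb A^1\to\mathbb A^n,\qquad(A,B,t)\mapsto A+tB
\end{equation}
is dominant. Enlarging $k$ only strengthens the conclusion. So we may assume that $Y_0$ is defined over $k$ and that all residue fields of $k$ have more than $d$ elements. The connected group $\mathbb G_m$ acts on $Y$ by
$$\lambda\cdot(A,B)=(\lambda A,\ \lambda^{1-d}B),$$
and therefore preserves $Y_0$.

Fix $(A_0,B_0)\in Y_0(\bar k)$ and a positive integer $c$ such that $cA_0$ and $cB_0$ are integral. Since $F$ is primitive and the residue fields are large, the points $R\in\fo_k^n$ with $F(R)$ prime to $c$ are Zariski dense. Choose one in the image of \eqref{eq-ev}, say $R=A_1+t_1B_1$ with $(A_1,B_1)\in Y_0(\bar k)$. Then $t_1=F(R)$. Let $c'$ be a positive integer such that $c'B_1$ is integral, and put $m=c^dc'$.

For $t_0\in\fo_k$, consider the image $Y(t_0)$ of $Y_0$ under the linear automorphism
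$$(A,B)\mapsto(A+t_0B,\ mB).$$
Every point $(A',B')$ of $Y(t_0)$ satisfies $F(A'+sB')=t_0+ms$. By Theorem \ref{rumely}, it suffices to find an integral point of $Y(t_0)$ over $\bar k_v$ for each finite prime $v$.

\emph{Case $v\nmid c$.} The image of $(A_0,B_0)$ is integral.

\emph{Case $v\mid c$ and $\ord_v(t_0)\geq d\ord_v(c)$.} The image of $c\cdot(A_0,B_0)$ is
$$\big(cA_0+(t_0/c^d)\,cB_0,\ \ c'cB_0\big),$$
which is integral.

\emph{Case $v\mid c$ and $\ord_v(t_0)<d\ord_v(c)$.} Choose $\lambda$ with $\lambda^d=t_0/t_1$. Then $0\leq\ord_v(\lambda)<\ord_v(c)$. The image of $\lambda\cdot(A_1,B_1)$ is
$$\big(\lambda R,\ \ c^d\lambda^{1-d}\,c'B_1\big),$$
which is integral.

This proves the first assertion. For the second, let $t_0$ run through representatives of the finite ring $\fo_k/m\fo_k$. Let $K$ be generated over $k$ by the coordinates of the corresponding $A'$ and $B'$. Then $\fo_k\subseteq F(\fo_K^n)$.
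\end{proof}

\begin{proof}[Proof of Theorem \ref{m-2}\,(1)]
A potentially universal form potentially represents $1$, and such a form is primitive. Conversely, let $F$ be primitive. The hypothesis of Proposition \ref{criterion} holds by Proposition \ref{identity} with $r=1$, or by Lemma \ref{nc}.
\end{proof}

For the negative results we use a consequence of the subspace theorem. Let $S$ be a finite set of primes of $K$ containing the archimedean ones. With absolute values normalized by the product formula, write $N_S(z)=\prod_{w\in S}|z|_w$, and let $H$ be the corresponding height on projective space. The following is \cite[Theorem 1]{Ev} with exponent $1/2$.

\begin{thm}[Evertse]\label{evertse}
Let $z_1,\dots,z_r$ be $S$-integers of $K$ with $r\geq 2$ and $z_1+\dots+z_r=0$, such that no proper nonempty subsum vanishes. Then
$$H(z_1:\dots:z_r)\leq C\prod_{j=1}^rN_S(z_j)^2,$$
where $C$ depends only on $K$, $S$ and $r$.
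\end{thm}

\begin{proof}[Proof of Theorem \ref{m-2}\,(2)]
Sufficiency. Suppose that $\ell_1$ is not in the span of $\ell_2,\dots,\ell_d$. Choose $P$ with $\ell_1(P)=1$ and $\ell_j(P)=0$ for $j\geq2$. Then
$$F(R+sP)=F(R)+s\,\ell_2(R)\cdots\ell_d(R).$$
After rescaling $P$, Proposition \ref{criterion} applies.

Necessity. Primitivity is clearly necessary. Suppose that each $\ell_i$ is in the span of the others, and let $K/k$ be a finite extension. We show that some rational prime is not in $F(\fo_K^n)$.

Enlarging $K$, we may assume that it is Galois over $\QQ$, with group $G$ of order $N$, and that it contains the coefficients of the $\ell_j$. For each $i$ fix a relation $\sum_jc_{ij}\ell_j=0$ over $K$ with $c_{ii}\neq0$. Choose $S$ such that the coefficients of the $\ell_j$ are $S$-integers and the nonzero $c_{ij}$ are $S$-units. Implied constants below depend only on these data.

Let $\mathcal P$ be the set of rational primes which split completely in the Hilbert class field of $K$ and lie below no prime of $S$. By Chebotarev's theorem, $\mathcal P$ has $\gg T/\log T$ elements up to $T$. For $p\in\mathcal P$, choose a generator $\pi$ of a prime of $K$ above $p$. After multiplying $\pi$ by a unit, all its conjugates have absolute value $O(p^{1/N})$. The elements $\tau(\pi)$ with $\tau\in G$ generate the $N$ distinct primes above $p$.

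Suppose that $p\in\mathcal P$, $p\leq T$, and $F(x)=p$ with $x\in\fo_K^n$. The $S$-integers $y_j=\ell_j(x)$ have product $p$. Hence
$$y_j=\varepsilon_j\prod_{\tau\in A_j}\tau(\pi),$$
where the $\varepsilon_j$ are $S$-units and $G$ is the disjoint union of the sets $A_j$. Choose $i$ with $A_i\neq\emptyset$. Let $I$ be a minimal set of indices containing $i$ such that
\begin{equation}\label{eq-sub}
\sum_{j\in I}c_{ij}y_j=0 .
\end{equation}
No proper nonempty subsum of \eqref{eq-sub} vanishes, since either that subsum or its complement would contain the index $i$. In particular $c_{ij}\neq0$ for $j\in I$.

We have $\prod_{j\in I}N_S(c_{ij}y_j)\leq N_S(p)=p^N$. By Theorem \ref{evertse}, the ratios $y_j/y_i$ with $j\in I$ have logarithmic height $O(\log T)$. The same is then true of the $S$-units $\eta_j=\varepsilon_j/\varepsilon_i$. By the unit theorem, there are $O((\log T)^{d|S|})$ possibilities for the data $i$, $I$, $(A_j)_j$ and $(\eta_j)_{j\in I}$.

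Fix these data. By \eqref{eq-sub}, the point $(\tau(\pi))_{\tau\in G}$ is a zero of
$$\sum_{j\in I}c_{ij}\eta_j\prod_{\tau\in A_j}X_\tau .$$
This polynomial is nonzero, because the monomial with index $i$ is nonconstant and shares no variable with the others. The $\tau(\pi)$ are obtained by an invertible linear substitution from the coordinates of $\pi$ in an integral basis of $K$. These $N$ coordinates are rational integers of size $O(T^{1/N})$, and they satisfy a nontrivial equation of degree at most $N$. So there are $O(T^{1-1/N})$ possibilities for $\pi$, and $\pi$ determines $p$.

Altogether, only $O(T^{1-1/N}(\log T)^{d|S|})$ primes of $\mathcal P$ up to $T$ lie in $F(\fo_K^n)$. For large $T$ this is less than the number of primes of $\mathcal P$ up to $T$.
\end{proof}

\begin{cor}
A binary form of degree $d\geq2$ is potentially universal if and only if it is primitive and equals $\ell_1\ell_2^{d-1}$ for independent linear forms $\ell_1,\ell_2$ over $\bar k$.
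\end{cor}

\begin{proof}
In two variables, $\ell_1$ lies outside the span of the other factors exactly when these are all proportional to one form independent of $\ell_1$. Now apply Theorem \ref{m-2}\,(2).
\end{proof}

\begin{exam}\label{sharp}
Let $d>n\geq2$ and
$$F=\prod_{i=1}^d\,(x_1+ix_2+\dots+i^{\,n-1}x_n).$$
Any $n$ of the factors are independent. So $F$ has normal crossings, and each factor is in the span of the others. Thus $F$ represents $1$ over $\ZZ$ but is not potentially universal.

Similarly, there is no number field in which every rational integer is a sum of two cubes of integers. By Theorem \ref{m-2}\,(1), there is one in which every rational integer is a sum of three.
\end{exam}

\section{Potential representations of bounded degree}\label{bounded}

For Theorem \ref{m-3} we replace lines by polynomial curves in the hypersurface $F=1$. We use the theorem of Campana \cite{Ca} and Koll\'ar--Miyaoka--Mori \cite{KMM} that a smooth complex Fano variety $X$ is rationally connected. Equivalently, there is a morphism $y:\PP^1\to X$ with $y^*T_X$ ample (see \cite[IV.3 and V.2]{Ko}).

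\begin{lem}\label{curves}
For each $d\geq2$ there is an integer $e=e(d)$ with the following property. Let $G$ be a nonsingular form of degree $d$ in $d+1$ variables over $\CC$. For general $(R_1,R_2)\in\CC^{d+1}\times\CC^{d+1}$ there is $x(s)\in\CC[s]^{d+1}$ of degree at most $e$ such that
$$G(x(s))=1,\qquad x(0)\in\CC R_1,\qquad x(1)\in\CC R_2 .$$
\end{lem}

\begin{proof}
We first allow $e$ to depend on $G$. The hypersurface $X=\{G=0\}\subset\PP^d$ is smooth and Fano. Choose $y:\PP^1\to X$ with $y^*T_X$ ample. It is given by a vector $y(u_1,u_2)$ of binary forms of some degree $e\geq1$ without common zero. Let $\cK$ be the kernel of the surjection
$$\cO(e)^{d+1}\to\cO(de),\qquad z\mapsto\nabla G(y)\cdot z .$$
The Euler sequence gives $0\to\cO\to\cK\to y^*T_X\to0$. Hence $H^1(\cK)=0$.

Let $p=(1,0)$ and $q=(1,1)$. We claim that the evaluation map $H^0(\cK)\to\cK_p\oplus\cK_q$ is surjective. Modulo the vectors $(y(p),0)$ and $(0,y(q))$, this follows from the ampleness of $y^*T_X$ and from $H^1(\cO)=0$. Let $\partial_p$ be the derivative in the direction $p$, and let $L$ be the linear form with $L(p)=1$ and $L(q)=0$. Differentiating $G(y)=0$ shows that $L\,\partial_py$ is a section of $\cK$. By Euler's formula its value is $(e\,y(p),0)$. The same argument applies at $q$, and the claim follows.

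Consider the smooth variety
$$\mathcal T=\{(g,x_1,x_2)\in H^0(\cO(de))\times\CC^{d+1}\times\CC^{d+1}:\ g(p)=G(x_1),\ g(q)=G(x_2)\}$$
and the morphism
$$\Theta:H^0(\cO(e))^{d+1}\to\mathcal T,\qquad z\mapsto(G(z),z(p),z(q)).$$
Its differential at $y$ is surjective. Indeed, the first component of a tangent vector can be attained because $H^1(\cK)=0$, and the other two can then be corrected by a section of $\cK$. So the image of $\Theta$ contains a Zariski neighbourhood of $(0,y(p),y(q))$.

The irreducible hypersurface $Q=\{(x_1,x_2):G(x_1)=G(x_2)\}$ embeds in $\mathcal T$ by $g=G(x_1)u_1^{de}$, and its image contains this point. Thus for general $(x_1,x_2)\in Q$ there is $z$ with
$$G(z)=G(x_1)u_1^{de},\qquad z(p)=x_1,\qquad z(q)=x_2 .$$
Put $x(s)=G(x_1)^{-1/d}z(1,s)$. Since $Q$ dominates $\PP^d\times\PP^d$, the conclusion holds for $G$.

Finally, the nonsingular forms $G$ for which the conclusion holds with a given $e$ make up a constructible set, by Chevalley's theorem. These sets increase with $e$ and cover the variety of nonsingular forms. As $\CC$ is uncountable, one of them is the whole variety.
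\end{proof}

\begin{proof}[Proof of Theorem \ref{m-3}]
Choose a prime $\ell$ with $d<\ell<2d$, and put $k_1=k(\zeta_\ell)$. A primitive form $G$ of degree $d$ over $\fo_{k_1}$ takes a nonzero value over each residue field. Apply Lemma \ref{sieve} with $g=G(R_1)$ and $h=G(R_2)$, taking for $G_w$ the set where $g$ or $h$ is nonzero. It shows that, for each $r\geq2$,
\begin{equation}\label{eq-cop}
\text{the integral tuples $(R_1,\dots,R_r)$ with $G(R_1)$ prime to $G(R_2)$ are Zariski dense.}
\end{equation}

Since $\rank(F)\geq d+1$, Bertini's theorem shows that $F(y_1R_1+\dots+y_{d+1}R_{d+1})$ is a nonsingular form in $y_1,\dots,y_{d+1}$ for general $(R_1,\dots,R_{d+1})$. By \eqref{eq-cop}, we can choose the $R_i\in\fo_{k_1}^n$ so that this form is also primitive. We may therefore assume that $F$ is a primitive nonsingular form in $d+1$ variables over $\fo_{k_1}$.

Using \eqref{eq-cop} again, choose $R_1,R_2\in\fo_{k_1}^{d+1}$ such that $F(R_1)$ is prime to $F(R_2)$ and the conclusion of Lemma \ref{curves} holds. The conditions on $x(s)$ in that lemma consist of $de+1$ equations of degree $d$ and some linear equations, all defined over $k_1$. So one can take $x(s)\in K_1[s]^{d+1}$ with $[K_1:k_1]\leq d^{de+1}$.

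Write $x(0)=\lambda_1R_1$ and $x(1)=\lambda_2R_2$. Then $\lambda_i^dF(R_i)=1$. At each finite prime $w$ of $K_1$, one of $F(R_1)$ and $F(R_2)$ is a unit. Hence one of $x(0)$ and $x(1)$ is $w$-integral. The coefficients of $x(s)$ are $w$-integral for all but finitely many $w$. Choose $s\in\fo_{K_1}$ which, at each exceptional $w$, is sufficiently close to $0$ if $x(0)$ is $w$-integral, and to $1$ otherwise. Then $x(s)\in\fo_{K_1}^{d+1}$ and $F(x(s))=1$.

It follows that $F(\alpha^{1/d}x(s))=\alpha$. The field $K=K_1(\alpha^{1/d})$ has degree at most $D(d)=2d^{\,de(d)+3}$ over $k$.
\end{proof}

\begin{exam}\label{class}
Let $\mathfrak a$ be an ideal of $\fo_k$ whose class has order $h$. As in \cite[Theorem 3.5]{XZ}, consider the form $(x,y)\mapsto xy$ on the free module $\mathfrak a\oplus\mathfrak a^{-1}$. In any basis it is a primitive quadratic form of rank two. It represents $1$ over $\fo_K$ only if $\mathfrak a\fo_K$ is principal, and taking norms then gives $h\mid[K:k]$. Since $h$ is unbounded as $k$ varies, Theorem \ref{m-3} fails for $\rank(F)=d=2$.
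\end{exam}

\begin{thebibliography}{KMM}

\bibitem[Be]{Be} C. N. Beli, \emph{Universal integral quadratic forms over dyadic local fields}, arXiv:2008.10113.

\bibitem[Bi]{Bi} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. Ser. A \textbf{265} (1962), 245--263.

\bibitem[Ca]{Ca} F. Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 539--545.

\bibitem[CR]{CR} D. C. Cantor and P. Roquette, \emph{On Diophantine equations over the ring of all algebraic integers}, J. Number Theory \textbf{18} (1984), 1--26.

\bibitem[CX]{CX} Y. Cao and F. Xu, \emph{Strong approximation with Brauer--Manin obstruction for toric varieties}, Ann. Inst. Fourier \textbf{68} (2018), 1879--1908.

\bibitem[CZ]{CZ} Q. Chen and Y. Zhu, \emph{Very free curves on Fano complete intersections}, Algebr. Geom. \textbf{1} (2014), 558--572; arXiv:1311.7189.

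\bibitem[Da]{Da} E. C. Dade, \emph{Algebraic integral representations by arbitrary forms}, Mathematika \textbf{10} (1963), 96--100.

\bibitem[DW]{DW} Y. Diao and L. Wurzinger, \emph{Forms and polynomial covers in many variables}, arXiv:2611.33114.

\bibitem[Di]{Di} L. E. Dickson, \emph{Studies in the Theory of Numbers}, Univ. of Chicago Press, 1930.

\bibitem[Ev]{Ev} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem[FM]{FM} C. Frei and M. Madritsch, \emph{Forms of differing degrees over number fields}, Mathematika \textbf{63} (2017), 92--123.

\bibitem[HHX]{HHX} Z. He, Y. Hu and F. Xu, \emph{On indefinite $k$-universal integral quadratic forms over number fields}, Math. Z. \textbf{304} (2023), Paper No. 20.

\bibitem[KP]{KP} V. Kala and O. Prakash, \emph{There is no 290-Theorem for higher degree forms}, arXiv:2405.10660.

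\bibitem[KM]{KM} S. Keel and J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no. 669.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem[LN]{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem[Mo]{Mo} L. J. Mordell, \emph{On the four integer cubes problem}, J. London Math. Soc. \textbf{11} (1936), 208--218.

\bibitem[MB]{MB} L. Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem I, II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 161--179 and 181--194.

\bibitem[Ro]{Ro} A. E. Ross, \emph{On representation of integers by indefinite ternary quadratic forms of quadratfrei determinant}, Amer. J. Math. \textbf{55} (1933), 293--302.

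\bibitem[Ru]{Ru} R. S. Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. \textbf{368} (1986), 127--133.

\bibitem[Sk]{Sk} C. M. Skinner, \emph{Forms over number fields and weak approximation}, Compositio Math. \textbf{106} (1997), 11--29.

\bibitem[Sko]{Sko} T. Skolem, \emph{L\"osung gewisser Gleichungen in ganzen algebraischen Zahlen, insbesondere in Einheiten}, Skr. Norske Vid.-Akad. Oslo I, no. 10 (1934).

\bibitem[St]{St} J. M. Starr, \emph{Fano varieties and linear sections of hypersurfaces}, arXiv:math/0607133.

\bibitem[XZ]{XZ} F. Xu and Y. Zhang, \emph{On indefinite and potentially universal quadratic forms over number fields}, Trans. Amer. Math. Soc. \textbf{375} (2022), 2459--2480; arXiv:2004.02090.

\end{thebibliography}

\end{document}
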